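\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\CQF}{\mathsf{CQF}}
\newcommand{\SQF}{\mathsf{SQF}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\oM}{\overline{M}}

\begin{document}

\title{Universal quadratic refinements and twisted trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner proved that every hermitian form has a universal commutative quadratic refinement, and that the group of intersection invariants of twisted Whitney towers is the target of such a refinement. They deduced a short exact sequence relating the framed and twisted groups.

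We give short, self-contained proofs of these three results. The universal refinement is written down by generators and relations. It is then computed by adjoining halves of the diagonal entries of a Gram matrix. For trees, this computation returns exactly the defining relations of the twisted group, and injectivity in the exact sequence takes one line.
\end{abstract}

\maketitle

\section{Introduction}

Self-intersection numbers refine intersection numbers quadratically, but the two usually take values in different groups. Once the target of a refinement is allowed to vary, there is always a best choice, by the main theorem of Conant, Schneiderman and Teichner in \cite{CST1}. The terms in its statement are recalled in Section~\ref{sec:forms}.

\begin{thm}\label{thm:universal}
Every hermitian form has a universal commutative quadratic refinement. More precisely, the forgetful functor $\CQF\to\HF$ from commutative quadratic forms to hermitian forms has a left adjoint, which sends each form to a refinement of itself. This adjunction restricts to one between symmetric quadratic forms and symmetric forms.
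\end{thm}

The theorem was designed for Whitney towers in the 4--ball bounded by $m$-component links. In order $2n$, the intersection invariant of a framed tower lies in a group $\cT_{2n}(m)$ generated by trees, and that of a twisted tower lies in a group $\cT^\infty_{2n}(m)$ with additional generators and relations \cite{CST3}. It is shown in \cite{CST1} that the second group is the target of the universal refinement of a form with values in the first. This leads to an exact sequence which is used in \cite{CST3} to compare the framed and twisted filtrations of links. We state both results in Theorem~\ref{thm:trees}. The delicate point is that $\cT_{2n}(m)\to\cT^\infty_{2n}(m)$ is injective.

The proof in \cite{CST1}, which first appeared in \cite{CST2}, begins with a theory of non-commutative quadratic forms. The universal target in that theory is a central extension defined by a cocycle. The commutative target is obtained as its quotient by an anti-involution. A presentation is then derived from the general presentation of a central extension, and finally converted into the tree relations. Injectivity can also be read off from Levine's conjecture, proved in \cite{CST4}, but that is a much deeper result.

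The proofs below need none of these steps and quote no results. Theorem~\ref{thm:universal} follows by imposing the consequences of the axioms as relations. For the exact sequence, we impose the relations $2J^\infty=\langle J,J\rangle$ first. This only adjoins halves of certain elements, so nothing in $\cT_{2n}(m)$ is killed. The resulting group receives a quadratic map $q$ from the \emph{free} abelian group on rooted trees, and all remaining relations say that $q(r)=0$ for $r$ in the subgroup of AS and IHX relations. If $q(r)$ lies in $\cT_{2n}(m)$, then $r=2x$ for some $x$, and so $q(r)=\langle r,x\rangle=0$. This argument uses no universal property. It is carried out in Lemma~\ref{lem:exact} and Section~\ref{sec:twisted}.

Several of the ingredients are old. The definitions are those of \cite{CST1}, which build on Baues \cite{B}. Constructing a universal quadratic map by generators and relations, and computing it from a presentation, goes back to Whitehead's functor $\Gamma$ \cite{W}; see Remark~\ref{rem:Gamma}. Writing a quadratic form on a free module by means of a triangular matrix is classical \cite[\S3]{Bo}. The fact that $2a=0$ forces $2\lambda(a,a)=0$ is also the last step of the injectivity proof in \cite{CST1}. Our contribution is the short route to that step, which yields the tree relations at the same time.

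\section{Framed and twisted groups of trees}\label{sec:trees}

Fix $m\geq 1$ and $n\geq 0$. By a \emph{tree} we mean an isomorphism class of finite unitrivalent trees, with a cyclic ordering of the edges at each trivalent vertex and a label from $\{1,\dots,m\}$ at each univalent vertex. In a \emph{rooted} tree one univalent vertex, the root, has no label. The \emph{order} counts trivalent vertices.

There are two kinds of relators, for rooted and unrooted trees alike:
\[
\text{(AS)}\quad J+\bar J,\qquad\qquad \text{(IHX)}\quad I-H+X.
\]
Here $\bar J$ is $J$ with the cyclic ordering reversed at one vertex. The trees $I,H,X$ are the three terms of a Jacobi identity, and agree outside a neighborhood of an edge joining two trivalent vertices.

\begin{defn}
Let $\bL_n(m)$ be the free abelian group on rooted trees of order $n$, and let $\cL_n(m)$ be its quotient by the AS and IHX relators. Let $\cT_{2n}(m)$ be the corresponding quotient of the free abelian group on unrooted trees of order $2n$.
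\end{defn}

Joining two rooted trees $I,J$ at their roots, and erasing the joining vertex, gives an unrooted tree $\langle I,J\rangle=\langle J,I\rangle$. Joining a fixed tree to a relator gives a relator. Hence there is a symmetric bilinear \emph{inner product}
\[
\langle\ ,\ \rangle:\ \cL_n(m)\times\cL_n(m)\ra\cT_{2n}(m).
\]

\begin{defn}\label{def:twisted}
The abelian group $\cT^\infty_{2n}(m)$ is generated by $\cT_{2n}(m)$ and one symbol $J^\infty$ for each rooted tree $J$ of order $n$, subject to the \emph{interior twist}, \emph{symmetry} and \emph{twisted IHX} relations
\[
2J^\infty=\langle J,J\rangle,\qquad \bar J^\infty=J^\infty,\qquad I^\infty=H^\infty+X^\infty-\langle H,X\rangle .
\]
There is one symmetry relation for each rooted AS relator, and one twisted IHX relation for each rooted IHX relator. (In \cite{CST1}, $\bar J^\infty$ is written $(-J)^\infty$.)
\end{defn}

The following two results of \cite{CST1} will be proved at the end of the paper.

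\begin{thm}\label{thm:trees}
For all $m$ and $n$:
\begin{enumerate}
\item The assignment $J\mapsto J^\infty$ extends to a map $\cL_n(m)\to\cT^\infty_{2n}(m)$ which is the universal symmetric quadratic refinement of the inner product. The structure maps of its target are given by $p(t)=t$, $h(t)=2t$ for $t\in\cT_{2n}(m)$, and $h(J^\infty)=\langle J,J\rangle$.
\item The sequence
\[
0\ra\cT_{2n}(m)\overset{p}{\ra}\cT^\infty_{2n}(m)\ra\Z_2\otimes\cL_n(m)\ra 0
\]
is exact, where the map on the right sends $t$ to $0$ and $J^\infty$ to $1\otimes J$.
\end{enumerate}
\end{thm}

\section{Hermitian forms and their quadratic refinements}\label{sec:forms}

We first prove Theorem~\ref{thm:universal}, then compute the universal target from a presentation of the domain, and finally specialize to trees. Until then the abelian groups involved are arbitrary; in particular they may have torsion and need not be finitely generated.

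\subsection{Commutative and symmetric quadratic forms}

Let $A$ be an abelian group and $(M,*)$ an abelian group with involution. A \emph{hermitian form} is a bilinear map $\lambda:A\times A\to M$ with $\lambda(b,a)=\lambda(a,b)^*$. It is \emph{symmetric} if $*=\id$. A morphism $\lambda\to\lambda'$ consists of homomorphisms $\alpha:A\to A'$ and $\beta:M\to M'$ such that $\beta$ commutes with the involutions and $\lambda'(\alpha a,\alpha b)=\beta\lambda(a,b)$. This defines the category $\HF$ and its full subcategory $\SF$ of symmetric forms.

\begin{defn}
A \emph{commutative quadratic group} is a diagram $M_e\overset{h}{\to}M\overset{p}{\to}M_e$ of abelian groups with $ph=2\id$. A \emph{commutative quadratic form} on $A$ consists of such a diagram, a bilinear map $\lambda:A\times A\to M$ and a map $\mu:A\to M_e$, such that
\begin{align}
\mu(a+b)&=\mu(a)+\mu(b)+p\lambda(a,b),\tag{Q1}\\
h\mu(a)&=\lambda(a,a).\tag{Q2}
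\end{align}
It is \emph{symmetric} if also $hp=2\id$. Morphisms are triples of homomorphisms $\alpha:A\to A'$, $\beta:M\to M'$, $\beta_e:M_e\to M_e'$ commuting with $h,p,\lambda,\mu$. This defines the category $\CQF$ and its full subcategory $\SQF$ of symmetric quadratic forms.
\end{defn}

Since $ph=2\id$, the map $*:=hp-\id$ is an involution of $M$. Applying $h$ to (Q1) and using (Q2) shows that $\lambda$ is hermitian for this involution. This gives the forgetful functor $\CQF\to\HF$, and we call $\mu$ a \emph{refinement} of the hermitian form $\lambda$. Applying $p$ to the definition of $*$ and to (Q2) gives
\begin{equation}\label{eq:forced}
p(t^*)=p(t)\quad\text{and}\quad 2\mu(a)=p\lambda(a,a)\qquad\text{for } t\in M,\ a\in A.
\end{equation}

\subsection{The universal refinement}

Given a hermitian form $\lambda:A\times A\to(M,*)$, let $U_\lambda$ be the abelian group generated by the group $M$ and symbols $\mu(a)$, $a\in A$, with the relations
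\begin{equation}\label{eq:U}
t^*=t,\qquad 2\mu(a)=\lambda(a,a),\qquad \mu(a+b)=\mu(a)+\mu(b)+\lambda(a,b)
\end{equation}
for $t\in M$ and $a,b\in A$. Let $p:M\to U_\lambda$ be the natural map.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Define $h:U_\lambda\to M$ on generators by
\[
h(t):=t+t^*,\qquad h(\mu(a)):=\lambda(a,a).
\]
This respects the relations \eqref{eq:U}, because $\lambda(a,a)^*=\lambda(a,a)$ and
\[
\lambda(a+b,a+b)=\lambda(a,a)+\lambda(b,b)+\lambda(a,b)+\lambda(a,b)^*.
\]
The first two relations give $ph=2\id$. The identity $hp-\id=*$ and the axioms (Q1), (Q2) hold by construction. So $\mu:A\to U_\lambda$ refines $\lambda$.

Let $(\lambda',\mu')$ be a commutative quadratic form and $(\alpha,\beta):\lambda\to\lambda'$ a morphism in $\HF$. Compatibility with $p$ and $\mu$ forces an extension to a morphism in $\CQF$ to be given by
\[
\beta_e(t):=p'\beta(t),\qquad \beta_e(\mu(a)):=\mu'(\alpha a).
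\]
These formulas respect \eqref{eq:U}, by \eqref{eq:forced} and (Q1) for $\mu'$. Moreover $h'\beta_e=\beta h$, since both sides send $t$ to $\beta(t)+\beta(t)^*$ and $\mu(a)$ to $\lambda'(\alpha a,\alpha a)$. Thus every $(\alpha,\beta)$ extends uniquely. This universal property says that $\lambda\mapsto(\lambda,\mu)$ is a left adjoint of the forgetful functor.

If $*=\id$, then $hp=2\id$. Hence the adjunction restricts to the full subcategories $\SF$ and $\SQF$.
\end{proof}

\begin{rem}
Although we do not need it, the same proof gives the non-commutative left adjoint of \cite{CST1}. In that setting $M_e$ is any group, $p$ has central image, and $ph=2\id$ is weakened to $hph=2h$. Take the group generated by the symbols $\mu(a)$ and the group $M$, made central, with only the third relation in \eqref{eq:U}. The values of $h$ are fixed by $*$, so $hph=(\id+*)h=2h$. The formulas for $\beta_e$ are unchanged.
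\end{rem}

\subsection{A presentation from a Gram matrix}\label{sec:gram}

Write $A=F/R$, where $F$ is free abelian with a totally ordered basis $S$. Put $\oM:=M/\{t-t^*\mid t\in M\}$, so that $\oM=M$ in the symmetric case. In this subsection we view $\lambda$ as a symmetric form $F\times F\to\oM$. It vanishes on $R\times F$.

Adjoin to $\oM$ a half of each diagonal entry of the Gram matrix:
\[
E:=\Big(\oM\oplus\bigoplus_{s\in S}\Z\, s^\infty\Big)\Big/\big\langle\, 2s^\infty-\lambda(s,s)\ \big|\ s\in S\,\big\rangle .
\]
An integer combination of these relators lies in $\oM$ only if all its coefficients vanish. So $\oM$ is a subgroup of $E$, and $E/\oM\cong F/2F$ via $s^\infty\mapsto s$.

Define a bilinear map $B:F\times F\to E$ on basis elements by
\[
B(s,s'):=\begin{cases}\lambda(s,s')& s<s',\\ s^\infty& s=s',\\ 0& s>s',\end{cases}
\qquad\text{and put}\qquad q(x):=B(x,x).
\]
Then $q(s)=s^\infty$ and $q(kx)=k^2q(x)$ for $k\in\Z$. The identity $B(x,y)+B(y,x)=\lambda(x,y)$ holds on basis elements, hence everywhere. Therefore
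\begin{equation}\label{eq:q}
2q(x)=\lambda(x,x),\qquad q(x+y)=q(x)+q(y)+\lambda(x,y).
\end{equation}
In particular,
\begin{equation}\label{eq:R}
q(x+r)=q(x)+q(r)\qquad\text{for } x\in F,\ r\in R.
\end{equation}
So $q|_R$ is a homomorphism, $q(R)$ is a subgroup of $E$, and $q$ descends to a map $A\to E/q(R)$.

\begin{lem}\label{lem:exact}
The inclusion $\oM\subset E$ and the assignment $s^\infty\mapsto 1\otimes s$ induce an exact sequence
\[
0\ra\oM\ra E/q(R)\ra\Z_2\otimes A\ra 0 .
\]
\end{lem}

\begin{proof}
The composite $F\overset{q}{\to}E\to E/\oM\cong F/2F$ is additive by \eqref{eq:q} and sends $s$ to $s$, so it is reduction mod $2$. Hence the cokernel of $\oM\to E/q(R)$ is $F/(2F+R)=\Z_2\otimes A$. The kernel is $\oM\cap q(R)$. If $r\in R$ and $q(r)\in\oM$, then $r$ is zero mod $2$, say $r=2x$ with $x\in F$. Thus
\[
q(r)=4q(x)=2\lambda(x,x)=\lambda(r,x)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:presentation}
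There is an isomorphism $U_\lambda\cong E/q(R)$ with $t\mapsto t$ and $\mu(a)\mapsto q(a)$.
\end{lem}

\begin{proof}
By \eqref{eq:q}, these assignments respect \eqref{eq:U}. In the other direction, the first two relations in \eqref{eq:U} give a homomorphism $\phi:E\to U_\lambda$ with $\phi(t)=t$ and $\phi(s^\infty)=\mu(s)$. As a function on $F$, the difference $\phi q-\mu$ is additive by \eqref{eq:U} and \eqref{eq:q}. It vanishes on $S$, so $\phi q=\mu$. Hence $\phi(q(R))=\mu(0)=0$, and $\phi$ descends to $E/q(R)$. The two maps are inverse to each other on generators.
\end{proof}

Together the two lemmas give the following; its symmetric case is in \cite{CST1}.

\begin{cor}\label{cor:exact}
For every hermitian form $\lambda$ there is an exact sequence
\[
0\ra\oM\overset{p}{\ra} U_\lambda\ra\Z_2\otimes A\ra0,\qquad \mu(a)\mapsto 1\otimes a .
\]
\end{cor}

\begin{rem}\label{rem:Gamma}
For the tautological form $A\times A\to\Sym^2A$, the group $U_\lambda$ is Whitehead's $\Gamma(A)$. Corollary~\ref{cor:exact} then becomes the known sequence $0\to\Sym^2A\to\Gamma(A)\to\Z_2\otimes A\to0$, recalled for instance in \cite{MP}. For any other symmetric form, the sequence is the pushout of this one along $\Sym^2A\to M$. Quoting the sequence for $\Gamma$ would thus assume the injectivity that Lemma~\ref{lem:exact} proves.
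\end{rem}

\subsection{Twisted trees and the universal symmetric refinement}\label{sec:twisted}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Apply Section~\ref{sec:gram} to the inner product. Thus $F=\bL_n(m)$, the basis $S$ consists of the rooted trees of order $n$, the subgroup $R$ is generated by the AS and IHX relators, and $\oM=\cT_{2n}(m)$. The group $E$ has the generators of $\cT^\infty_{2n}(m)$, with only the interior twist relations of Definition~\ref{def:twisted} imposed.

Since $q|_R$ is a homomorphism, $q(R)$ is generated by the values of $q$ on the relators. Using \eqref{eq:R} with $x=-J$ and with $x=H-X$, these values are
\begin{align*}
q(J+\bar J)&=q(\bar J)-q(-J)=\bar J^\infty-J^\infty,\\
q(I-H+X)&=q(I)-q(H-X)=I^\infty-\big(H^\infty+X^\infty-\langle H,X\rangle\big).
\end{align*}
Setting them to zero gives precisely the symmetry and twisted IHX relations. Therefore
\[
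\cT^\infty_{2n}(m)=E/q(R).
\]
Now (2) is Lemma~\ref{lem:exact}. Part (1) is Lemma~\ref{lem:presentation}, together with the formulas for $p$ and $h$ from the proof of Theorem~\ref{thm:universal}.
\end{proof}

\end{document}
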